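# Exact Magnetization Profiles in Random Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limit of the average magnetization profile of the critical random transverse-field Ising chain with fixed, mixed and free boundary conditions. Starting from the Hamiltonian, and with no renormalization hypothesis, we prove Fisher–de Gennes scaling and obtain the three scaling functions from one linear differential equation. None of them is the conformal profile that has been used to describe the numerical data. At a fixed wall the distant-wall correction vanishes to all orders in $l/L$. A universal ratio of total magnetizations is found in closed form; it equals $0.767$, against the conformal $0.747$.

---

At a critical point the influence of a wall reaches across the whole sample, and a confined system is characterized by the profiles of its local densities [1]. In two dimensions, and hence in pure critical quantum chains, conformal invariance fixes these profiles [2].

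With quenched disorder this symmetry is lost. Nevertheless Iglói and Rieger [3,4] found numerically that the average magnetization of the random transverse-field Ising chain follows the conformal formulas. They expected corrections, could not resolve any, and raised the possibility of a hidden symmetry. The same agreement was later seen in random XX chains [5]. Fisher's renormalization group [6] gives the exponents of the Ising chain, and it has been extended to gaps, end spins and zero modes of finite chains [7,8]. To our knowledge the profiles themselves have not been calculated. The purpose of this Letter is to calculate them.

For a system of width $L$ with boundary conditions (b.c.) $a$ and $b$, the scaling theory of Fisher and de Gennes [1] asserts that

$$
[m_l]_{\rm av}\simeq A\,L^{-x}F_{ab}(v),\qquad v=l/L. \tag{1}
$$

Close to one wall, the other wall should produce a relative correction proportional to a power of $l/L$. For fixed ($+$) and free ($f$) ends the conformal forms [2] used in Ref. [3] are

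$$
F_{++}\propto(\sin\pi v)^{-x},\qquad
F_{f+}\propto(\sin\pi v)^{-x}\Big(\sin\frac{\pi v}2\Big)^{1/2},\qquad
F_{ff}\propto(\sin\pi v)^{1/2-x}. \tag{2}
$$

We consider the Hamiltonian

$$
H=-\sum_{j=1}^{L-1}J_j\sigma^x_j\sigma^x_{j+1}-\sum_{j=1}^Lh_j\sigma^z_j . \tag{3}
$$

The $J_j>0$ and $h_j>0$ are independent, with one distribution for the bonds and one for the fields. We assume that $[\ln J]_{\rm av}=[\ln h]_{\rm av}$, that $\sigma^2={\rm var}\ln J+{\rm var}\ln h>0$, and that $|\ln J|$ and $|\ln h|$ have a finite exponential moment. This covers both distributions of Ref. [3], and the disorder may be arbitrarily weak. An end is fixed by switching off its field and setting its spin to $+1$; then $m_l=\langle\sigma_l^x\rangle$. For two free ends $m_l=|\langle1|\sigma^x_l|0\rangle|$, where $|1\rangle$ is the first excited state.

Our result is the following. Let $x=(3-\sqrt5)/4$ be Fisher's exponent [6] and $\mu=1-2x$, so that $\mu^2+\mu=1$. There is an amplitude $0<A<\infty$, the same for the three b.c., such that

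$$
[m_l]_{\rm av}=A\,L^{-x}\left[F_{ab}(l/L)+O(L^{-1/20})\right] \tag{4}
$$

uniformly for $l/L$ in compact subsets of $(0,1)$. The $F_{ab}$ are continuous and independent of the disorder. To specify them put

$$
u_p=p\coth p\Gamma,\qquad U_p=p/\sinh p\Gamma, \tag{5}
$$

and let $c(\Gamma)$ be the solution of

$$
c''+(u_p+u_q)\,c'+(u_pu_q-U_p^2-U_q^2)\,c=0,\qquad c\simeq\Gamma^{\mu}\quad(\Gamma\to0). \tag{6}
$$

Then for all $p,q>0$

$$
p^2q^2\int_0^1\frac{F_{ab}(v)\,dv}{[p^2v+q^2(1-v)]^{2-x}}=\int_0^\infty c(\Gamma)\,k_{ab}(\Gamma)\,d\Gamma, \tag{7}
$$

$$
k_{++}=u_pu_q-U_pU_q,\qquad k_{f+}=u_p(u_q-U_q),\qquad k_{ff}=pq\tanh p\Gamma\tanh q\Gamma . \tag{8}
$$

Expanding (7) around $p=q$ gives all moments of $F_{ab}$, so (7) determines the profile.

The derivation first reduces $m_l$, sample by sample, to a survival problem for two random walks. We then solve the Brownian version of that problem and return to the chain. Throughout, $C$ and $\kappa$ denote positive constants, $\tilde O$ omits powers of logarithms, and "negligible" means smaller than every power of $1/L$.

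We start from the free-fermion form of (3) [9]. With $\alpha_j=\sigma_1^z\cdots\sigma^z_{j-1}\sigma_j^x$ and $\beta_j=\sigma_1^z\cdots\sigma^z_{j-1}\sigma_j^y$ one has

$$
H=i\sum_{j,k}B_{jk}\alpha_k\beta_j,\qquad B_{jj}=h_j,\qquad B_{j,j+1}=-J_j .
$$

A fixed left end removes $\alpha_1$, and a fixed right end removes $\beta_L$. If only one end is fixed, we reflect the chain for now so that it is the left one. Then $B$ is always injective, and $\langle-i\alpha_k\beta_j\rangle=G_{jk}$ with $G=B(B^TB)^{-1/2}$. We cut the list $\alpha_1,\beta_1,\alpha_2,\dots$ between $\alpha_l$ and $\beta_l$ and label the two parts $-$ and $+$.

For a fixed left end $m_l=\langle\sigma^x_1\sigma^x_l\rangle$, and Wick's theorem gives $m_l=|\det G_{--}|$ (cf. Refs. [4,10]). In this case we put $\hat G=G$. For two free ends let $\epsilon_1<\epsilon_2<\dots$ be the singular values of $B$, with $B\Phi=\epsilon_1\Psi$ for unit vectors $\Phi,\Psi$. Since $\langle1|\propto\langle0|\sum_j\Psi_j\beta_j$, Wick's theorem gives the determinant of $G_{--}$ completed by the corresponding part of the row $\Phi^T$. Subtracting multiples of that row replaces $G$ by $G-\Psi\Phi^T$. We define $\hat G$ as $G-\Psi\Phi^T$ with the extra row $\Phi^T$, counted in the $-$ part. In all cases $\hat G$ is an isometry, $\hat G_{--}$ is square, and

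$$
m_l=|\det\hat G_{--}|,\qquad m_l^2=\det\big(1-\hat G_{+-}^T\hat G_{+-}\big). \tag{9}
$$

The matrix $T=\begin{pmatrix}0&B^T\\B&0\end{pmatrix}$ is tridiagonal in the above ordering, and only $h_l$ joins its parts $T_\pm$. Let $e_\pm$ be the unit vectors next to the cut. For $\omega>0$ put

$$
R=(\omega+iT)^{-1},\quad \psi_\pm=(\omega+iT_\pm)^{-1}e_\pm,\quad \frac1{y_\pm}=e_\pm^T\psi_\pm>0,\quad \rho=\frac{\sqrt{y_+y_-}}{h_l}.
$$

The resolvent identity and $\|\psi_\pm\|^2=1/(\omega y_\pm)$ give

$$
R_{+-}=\frac{-ih_l\,\psi_+\psi_-^T}{1+\rho^{-2}},\qquad \|R_{+-}\|_1=\frac{\rho}{\omega(1+\rho^2)}, \tag{10}
$$

where $\|\cdot\|_1$ is the trace norm. The matrix $G$ is a block of $-\frac2\pi\int_0^\infty{\rm Im}\,R\,d\omega$. Frequencies with large $\rho$ therefore contribute little to (9).

Conversely, a single frequency with small $\rho$ destroys the magnetization:

$$
m_l\le\rho(\omega)+2\epsilon_1^2/\omega^2\qquad\text{for every }\omega>0, \tag{11}
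$$

where the last term is present only for two free ends. We prove this by an index argument in the spirit of Ref. [11].

The matrix $\omega\,{\rm Re}\,R=\omega^2/(\omega^2+T^2)$ splits into blocks $\Pi^\alpha$ and $\Pi^\beta$. On the extra row, if present, we set $\Pi^\beta=1$. Sum the diagonal elements of $(\omega+iT)R=1$ over the $-$ part with alternating signs. All link terms cancel except the one at the cut, and (10) gives

$$
{\rm tr}\,\Pi^\beta_{--}-{\rm tr}\,\Pi^\alpha_{--}=\frac1{1+\rho^2}.
$$

Moreover $\hat G\Pi^\alpha-\Pi^\beta\hat G$ vanishes if an end is fixed, and otherwise has trace norm at most $\epsilon_1^2/\omega^2$. Take the $--$ block of this relation, multiply by $\hat G_{--}^{-1}$, and take the trace. With (10),

$$
\frac1{1+\rho^2}\le\|\hat G_{--}^{-1}\|\left(\frac\rho{1+\rho^2}+\frac{\epsilon_1^2}{\omega^2}\right).
$$

No singular value of $\hat G_{--}$ exceeds 1, so $m_l\le1/\|\hat G_{--}^{-1}\|$. This proves (11), which is trivial if $m_l=0$ or $\rho\ge1$.

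Next we express $\rho$ through the two independent walks

$$
W^+(n)=\sum_{j=1}^n\ln\frac{J_{l+j-1}}{h_{l+j}},\qquad W^-(n)=\sum_{j=1}^n\ln\frac{J_{l-j}}{h_{l-j}}. \tag{12}
$$

We interpolate them linearly, using the end fields before they are switched off. Each path is continued by a vertical ray, upwards at a fixed end and downwards at a free end. Let $N_\Gamma$ be the maximum of a path at the moment its range first equals $\Gamma$. Equivalently,

$$
N_\Gamma=\sup_r\,\min\Big\{W(r),\ \Gamma+\min_{r'\le r}W(r')\Big\}. \tag{13}
$$

Thus $N_\Gamma$ is increasing and 1-Lipschitz in the path, and independent of its parametrization. Its slope in $\Gamma$ is 1 or 0, according as the path is at its maximum or its minimum at that moment.

Put $\Lambda=\ln^2L$. Outside a negligible event all $|\ln J_j|,|\ln h_j|\le\Lambda$, which we assume. Then

$$
\ln\rho(e^{-\Gamma})=X_\Gamma+O(\Lambda),\qquad X_\Gamma=N^+_\Gamma+N^-_\Gamma-\Gamma . \tag{14}
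$$

Related reductions of Riccati recursions to extrema of the potential are known for the random-field Ising chain [12].

To prove (14), write $y_+=\omega Y_0$ as a continued fraction,

$$
Y_n=1+\frac{J_{l+n}^2}{\omega^2+h_{l+n+1}^2/Y_{n+1}},
$$

with terminal value 1 at a free end and $\infty$ at a fixed end. Dropping positive terms and iterating gives

$$
Y_0\le\sum_{k<n}e^{2W^+(k)}+e^{2W^+(n)}Y_n,\qquad
\frac1{Y_0}\le\omega^2\sum_{k<n}\frac{e^{-2W^+(k)}}{J_{l+k}^2}+\frac{e^{-2W^+(n)}}{Y_n}.
$$

Before the end, $1\le Y_n\le1+J_{l+n}^2/\omega^2$. In the first bound stop when the path reaches $N^+_\Gamma-\Gamma$, and in the second when it reaches $N^+_\Gamma$. If this happens on the ray, use the terminal value. The result is $\ln Y_0=2N^+_\Gamma+O(\Lambda)$. The left side is treated identically, and (14) follows.

Let $D$ be the largest rise $W^\pm(r)-W^\pm(r')$, $r'\le r$, of either path. It is infinite if an end is fixed. Define

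$$
I_\gamma=\inf\{X_\Gamma:\ \gamma\le\Gamma\le\max(D,\gamma)\}.
$$

This is again Lipschitz in the paths. Let $\tau^\pm_\gamma$ be the first time at which $W^\pm$ lies $\gamma$ below its running maximum. Cut the chain at the sites where this happens, fix both new ends, and call $Z_\gamma$ the resulting magnetization at site $l$.

Put $K=\ln^3L$. Suppose that $\ln^4L\le\gamma\le D$ and that both times $\tau_\gamma^\pm$ precede the ends. We claim that, up to negligible errors and for any chain of at most $L$ sites,

$$
m_l=0\ \text{ if }I_{\gamma/10}\le-K,\qquad\quad m_l=Z_\gamma\ \text{ if }I_{\gamma/10}\ge K. \tag{15}
$$

For two free ends we need bounds on the lowest levels. Here $(B^{-1})_{jk}=J_j\cdots J_{k-1}/(h_j\cdots h_k)$ for $j\le k$. The block $j\le l\le k$ has rank one, and its largest element is $\exp[\max W^++\max W^-+O(\Lambda)]$. The other nonzero elements are exponentials of increments of a single walk, up to factors $e^{O(\Lambda)}$. Hence

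$$
\epsilon_1\le e^{-D+O(\Lambda)},\qquad \epsilon_2\ge e^{-D-O(\Lambda)},
$$

and $X_D\ge K$ implies $\epsilon_1\le e^{-D-K+O(\Lambda)}$.

If $X_\Gamma\le-K$ for some $\Gamma\le D$, use (11) at $\omega=e^{-\Gamma+K/2}$. Since $|dX/d\Gamma|\le1$, both terms are negligible. This is the first half of (15).

For the second half we compare $\hat G_{+-}$ in the full and in the cut chain, in three frequency ranges.

(i) For $\omega\ge e^{-\gamma/10}$ the cut is not felt. The continued fraction shows that, between consecutive $\beta$ nodes, $|\psi_+|$ is multiplied by at most $J_j/h_{j+1}$. Terminate the right part at the last $\beta$ node before the cut. The resulting vector has modulus at most $e^{-\gamma+O(\Lambda)}/\omega$ at that node. By the resolvent identity, $\psi_+$ of either chain differs from this vector by at most $e^{-\gamma+O(\Lambda)}/\omega^2$. The same holds for $\psi_-$. By (10) the two blocks $R_{+-}$ differ by at most $e^{-\gamma+O(\Lambda)}(\omega^{-3}+\omega^{-5})$, whose integral is negligible.

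(ii) For $\omega_*\le\omega\le e^{-\gamma/10}$ both blocks are small. Take $\omega_*=e^{-L^2}$ for a chain with a fixed end, and $\omega_*=e^{-D-K/2}$ otherwise. In the full chain $X\ge K/2$ on this range. In the cut chain $X$ is unchanged up to the scale $\gamma$ and increases beyond $\gamma+O(\Lambda)$. By (10) and (14) both integrals are negligible in trace norm.

(iii) Omitting $\omega<\omega_*$ gives a mode of energy $\epsilon$ the weight $\frac2\pi\arctan(\epsilon/\omega_*)$ instead of 1. With a fixed end all singular values exceed $e^{-O(L\Lambda)}$, because $B$ contains a triangular matrix with the bonds on its diagonal. The change is then negligible. With two free ends the bounds above show that, up to negligible errors, just the lowest mode is removed, as the definition of $\hat G$ requires.

Finally, $|\det M-\det M'|\le\|M-M'\|_1$ for $0\le M,M'\le1$. Together with (9) this proves (15).

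The remaining case $|I|<K$ is rare. Replace the walks by standard Brownian paths of lengths $s$ (left) and $t$ (right). For $r\ge1$ and $r\gamma^2\le t$,

$$
{\rm Prob}\,(|I_\gamma|\le\delta)\le Cr\delta/\gamma+Ce^{-\kappa r}. \tag{16}
$$

Indeed, let $\theta$ be the time at which the range of $W^+$ reaches $\gamma$. It exceeds $r\gamma^2$ with probability at most $Ce^{-\kappa r}$. The difference $I_\gamma-N_\gamma^+$ is determined by $W^-$, by $\theta$, by which extreme is hit at time $\theta$, and by the later increments. If the minimum is hit, the Brownian exit formulas [13] give

$$
\big[e^{-p^2\theta/2};\,N^+_\gamma\in dy\big]_{\rm av}=\frac{\sinh p(\gamma-y)}{\sinh p\gamma}\,\frac p{\sinh p\gamma}\,dy,
$$

and the other case is symmetric. The first factor is the Laplace transform of a measure of mass at most 1. The second is that of a function bounded by $C\gamma^{-3}$. Thus $(N_\gamma^+,\theta)$ has a joint density at most $C\gamma^{-3}$, which yields (16). The same proof applies to $\min_{[\gamma,\gamma']}X$.

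We also use the theorem of Komlós, Major and Tusnády [14]. A centered walk whose steps have an exponential moment can be coupled to a Brownian motion of the same variance. Over $n$ steps, their distance then exceeds $C\ln n+y$ with probability at most $Ce^{-\kappa y}$. Our walks therefore stay within $O(\Lambda)$ of Brownian paths, outside a negligible event.

We now solve the Brownian problem. Let $M^\pm_\Gamma$ be the running maximum at time $\tau^\pm_\Gamma$, and put $\zeta_\Gamma=M^+_\Gamma+M^-_\Gamma-\Gamma$. Suppose $X_\gamma>0$, and let $\Gamma^*$ be the next zero of $X$. We have $\zeta\ge X$. At $\Gamma^*$ both slopes in (13) vanish, so both paths are at their minima and $\zeta=X$. Hence $\Gamma^*$ is also the first zero of $\zeta$.

With a fixed end, $I_\gamma>0$ means $\Gamma^*=\infty$. With two free ends it means that neither path rises by $\Gamma^*$ after the time $\tau^\pm_{\Gamma^*}$. In both cases the probability of $I_\gamma>0$ depends on the past only through $\zeta=\zeta_\gamma$ and the lengths $s,t$ remaining after $\tau_\gamma^\pm$. We denote it by $S_{ab}(\gamma,\zeta;s,t)$.

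The variable $\zeta$ is the logarithmic field of a cluster in Fisher's scheme. Its survival on an infinite line is the persistence problem of Refs. [6,15], treated rigorously in Ref. [16]. The functions (5) and the closure on a second-order equation also go back to Ref. [6]. Here we keep the two lengths separate and include the walls.

Let $s$ and $t$ be exponential with rates $p^2/2$ and $q^2/2$, and take both ends free for the moment. Call a side *in* if $\tau_\Gamma$ precedes its end, and *out* otherwise. The exit formulas [13] give the following dynamics in $\Gamma$, with $u,U$ evaluated at $p$ on the left and at $q$ on the right:

- A side that is in goes out at rate $u-U$, and returns to its maximum at rate $U$.
- After a return, $M$ increases by $y$. The density of $y$ is $Ue^{-uy}$ if the side ends up in, and $(u-U)e^{-uy}$ if it ends up out.
- A side that is out stays frozen. Between jumps $\zeta$ decreases at unit speed.

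Write the four densities of surviving $\zeta$ as $w_pw_qQ(\zeta)$, where $w=U$ for in and $w=u-U$ for out. Since $U'=-uU$ and $u'=-U^2$, all four forward equations reduce to

$$
\partial_\Gamma Q=\partial_\zeta Q+\big(U_p^2e^{-u_p\zeta}+U_q^2e^{-u_q\zeta}\big)*Q, \tag{17}
$$

where $*$ is convolution in $\zeta$.

Direct differentiation shows that $\mathcal R=(\partial_\zeta+u_p)(\partial_\zeta+u_q)Q$ obeys $\partial_\Gamma\mathcal R=\partial_\zeta\mathcal R$ on $\zeta>0$. The two-dimensional space $\mathcal R=0$ is therefore invariant. In it, $c=Q(0)$ and the survival probability $\mathcal P=u_pu_q\int Q\,d\zeta$ satisfy

$$
c'=\mathcal P-(u_p+u_q)c,\qquad \mathcal P'=-u_pu_q\,c . \tag{18}
$$

Eliminating $\mathcal P$ gives the differential equation in (6).

For infinite paths, $p=q=0$, start from a point $\zeta$ at scale $\gamma$. Then $\mathcal R$ is transported out of the half-line and vanishes for $\Gamma>\gamma+\zeta$. From then on the density at $\zeta'$ is

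$$
\Gamma^{-2}\big[c+(\mathcal P-c/\Gamma)\zeta'\big]e^{-\zeta'/\Gamma},\qquad 0\le c\le\Gamma\mathcal P .
$$

Equations (18) have the solutions $\mathcal P=\Gamma^{-\eta}$, $c=\eta\Gamma\mathcal P$, with $\eta^2-3\eta+1=0$, that is $\eta=2x$ or $3-2x$. The slower one contributes $[(3-2x)\mathcal P-c/\Gamma]/\sqrt5>0$ to $\mathcal P$. Matching at $\Gamma=\gamma+\zeta$, we find that the surviving law is, in total variation,

$$
\phi(\zeta/\gamma)\Big(\frac\gamma\Gamma\Big)^{2x}\varpi_\Gamma+O\bigg(\Big[\frac{\gamma+\zeta}\Gamma\Big]^{3-2x}\bigg),\qquad
\varpi_\Gamma(\zeta')=\frac{2x+\mu\zeta'/\Gamma}{\Gamma}\,e^{-\zeta'/\Gamma}, \tag{19}
$$

with $0<\phi(y)\le C(1+y)^{2x}$. The law $\varpi_\gamma$ evolves exactly into $(\gamma/\Gamma)^{2x}\varpi_\Gamma$.

To pass to fixed lengths, let them vary in a compact subset of $(0,\infty)$. If $\gamma+\zeta\le\delta$ and $|s-s'|+|t-t'|\le\delta^2$, then

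$$
S(\gamma,\zeta;s,t)-S(\gamma,\zeta;s',t')=\tilde O(\delta). \tag{20}
$$

To see this, realize the initial state by letting each path rise by $(\gamma+\zeta)/2$ and then fall by $\gamma$. Use the same Brownian continuations for both pairs of lengths, and put $\gamma_1=1/\ln(1/\delta)$. Outside an event of probability $O(\delta)$, the two functions $X$ agree up to $\gamma_1$ and $D\ge\gamma_1$. Also, both values of $I_{\gamma_1}$ then lie within $\tilde O(\delta)$ of the value for the continuations alone. By (16) their signs differ with probability $\tilde O(\delta)$.

Now run the process from $\gamma$ to a small scale $\gamma'$. With overwhelming probability this takes a time $\tilde O(\gamma'^2)$, which can be restored by (20). Let $\bar S(\gamma)$ be the average of $S$ over $\varpi_\gamma$. The Markov property gives

$$
\bar S(\gamma)=(\gamma/\gamma')^{2x}\bar S(\gamma')+\tilde O(\gamma'). \tag{21}
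$$

Since $2x<1$, summing over dyadic scales shows that $\gamma^{-2x}\bar S(\gamma)$ converges to a limit $\mathcal M_{ab}(s,t)$, with error $\tilde O(\gamma^{1-2x})$. The limit is continuous by (20), and homogeneous of degree $-x$ by Brownian scaling. For a point start with $\zeta=\tilde O(\gamma)$, use (19) at $\gamma'=\gamma^{2/3}$ in the same way:

$$
S_{ab}(\gamma,\zeta;s,t)=\phi(\zeta/\gamma)\,\gamma^{2x}\mathcal M_{ab}(s,t)+\tilde O(\gamma^{2/3}). \tag{22}
$$

We need one tail estimate. For infinite paths started from $\varpi_\gamma$, and for $r\ge\Gamma_0^2\ge\gamma^2$,

$$
{\rm Prob}\big(\text{a given side uses time }r\text{ by the scale }\min(\Gamma^*,\Gamma_0)\big)\le C(\gamma/\Gamma_0)^{2x}e^{-\kappa r/\Gamma_0^2}. \tag{23}
$$

Indeed, for some $k\ge1$ the process must be alive at the scale $\max(2^{-k}\Gamma_0,\gamma)$ and then spend a time $2^{-k}r$ before the scale $2^{1-k}\Gamma_0$. This has probability at most $C(2^k\gamma/\Gamma_0)^{2x}\exp(-\kappa2^kr/\Gamma_0^2)$, and we sum over $k$.

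In particular,

$$
\gamma^{-2x}\bar S_{ab}\le C\min(s,t)^{-x}.
$$

For this take $r=\Gamma_0^2=\min(s,t)/2$; the bound is trivial if $\Gamma_0<\gamma$. Apart from probability $C(\gamma/\Gamma_0)^{2x}$, the process dies before either side has used time $r$. Then $I_\gamma>0$ is possible only for two free ends, with conditional probability at most $C\exp(-\kappa r/\Gamma^{*2})$. Its average over $\Gamma^*$ is again at most $C(\gamma/\Gamma_0)^{2x}$.

We may therefore take Laplace transforms under the limit $\gamma\to0$. The solution of (18) in which $c$ is $2x\gamma^{2x}$ times the function in (6) has, at scale $\gamma$, four densities that differ by $O(\gamma^2)$ from the law "$\varpi_\gamma$, both sides in". With free ends the process dies almost surely, and the flux through $\zeta=0$ in each of the four states is $w_pw_qc$.

For a chain with fixed ends, $I_\gamma>0$ holds exactly when a side that is to be fixed is out at this death. This gives $k_{++}$ and $k_{f+}$ in (8). For two free ends, a side that is in must make no later rise by $\Gamma$, which has probability $1-1/\cosh p\Gamma$. Its total weight is

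$$
U_p\Big(1-\frac1{\cosh p\Gamma}\Big)+u_p-U_p=p\tanh p\Gamma,
$$

which gives $k_{ff}$. With $c$ normalized as in (6) we obtain

$$
\frac{p^2q^2}4\int_0^\infty\!\!\int_0^\infty e^{-(p^2s+q^2t)/2}\mathcal M_{ab}\,ds\,dt=2x\int_0^\infty c\,k_{ab}\,d\Gamma. \tag{24}
$$

Write $\mathcal M_{ab}={\rm const}\cdot(s+t)^{-x}F_{ab}(s/(s+t))$ and integrate over $s+t$. This is (7).

We return to the quantum chain. Let $\hat Z_\gamma$ equal $Z_\gamma$ if $X>0$ on $[\gamma/10,\gamma]$ and $\zeta_\gamma\le\gamma\ln^2\gamma$, and let it vanish otherwise. The last condition fails with a probability smaller than any power of $1/\gamma$. The weight $\hat Z_\gamma$ depends only on the couplings up to the cuts.

Take $\gamma=L^{1/4}$. Conditionally on those couplings, couple the rest of each walk to a Brownian motion. By (16), the event $|I_{\gamma/10}|<K$ has probability $\tilde O(1/\gamma)$. Outside it, (15) applies, and the coupling preserves the sign of $I_{\gamma/10}$. Hence

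$$
[m_l]_{\rm av}=\big[\hat Z_\gamma\,S_{ab}(\gamma,\zeta_\gamma;s,t)\big]_{\rm av}+\tilde O(1/\gamma), \tag{25}
$$

where $s=\sigma^2l+\tilde O(\gamma^2)$ and $t=\sigma^2(L-l)+\tilde O(\gamma^2)$.

The same argument applies to the chain cut at a scale $\gamma'\in[\gamma^{3/2},\gamma^2]$, now with $\gamma'^3$ in the role of $L$. Its $I_{\gamma/10}$ is $\min_{[\gamma/10,\gamma']}X+O(\Lambda)$, so $S$ is replaced by the probability of survival to $\gamma'$. By (19),

$$
\gamma'^{2x}[Z_{\gamma'}]_{\rm av}=A(\gamma)+O(\gamma^{-1/5}),\qquad A(\gamma)=\gamma^{2x}\big[\hat Z_\gamma\,\phi(\zeta_\gamma/\gamma)\big]_{\rm av}. \tag{26}
$$

Here we used $4x-1<-1/5$. The windows for $\gamma'$ belonging to $\gamma$ and to any scale in $[\gamma,\gamma^{4/3}]$ overlap. It follows that $A(\gamma)=A_\infty+O(\gamma^{-1/5})$ and $[Z_\gamma]_{\rm av}=O(\gamma^{-2x})$.

Insert (20) and (22) in (25), with lengths divided by $L$ and heights by $\sqrt L$:

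$$
[m_l]_{\rm av}=A(\gamma)L^{-x}\mathcal M_{ab}\big(\sigma^2v,\sigma^2(1-v)\big)+\tilde O\big(L^{-1/6-x/2}+L^{-1/4}\big).
$$

This is (4), provided that $A_\infty>0$.

To show positivity, fix both ends and take $l=\lfloor L/2\rfloor$, $\gamma=\ln^4L$ and $n=\lceil\ln^{10}L\rceil$. Let $m^{(n)}$ be the magnetization with fixed spins at $l\pm n$. By Griffiths' inequalities [17], $m^{(n)}$ increases with the bonds and decreases with the fields, and $Z_\gamma\ge m^{(n)}$ outside a negligible event. By (13), $I_{\gamma/10}$ has the same monotonicity. Harris' inequality [17], which says that increasing functions of independent variables are positively correlated, and (15) give

$$
[m_l]_{\rm av}\ge[m^{(n)}]_{\rm av}\,{\rm Prob}\,(I_{\gamma/10}\ge K)-\text{negligible terms}.
$$

Removing $J_{l-1}$ bounds $m^{(n)}$ below by the surface magnetization [18]

$$
\Big[1+\sum_{k=0}^{n-1}\prod_{j=l}^{l+k}(h_j/J_j)^2\Big]^{-1/2}.
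$$

A centered walk stays nonnegative for $n$ steps with probability at least $\kappa n^{-1/2}$ [19]. Hence $[m^{(n)}]_{\rm av}\ge\kappa/n$.

For the second factor it suffices that the coupled Brownian paths have $I_{\gamma/10}\ge2K$. With probability bounded away from zero, $X_{\gamma/10}-2K\ge\gamma/20$. Given the two slopes, the later increments of $X$ do not depend on its value, and survival is monotone in the starting point. By (19), $X-2K$ then survives to the scale $\sqrt L\ln L$ with probability at least $\kappa(\gamma/\sqrt L\ln L)^{2x}$. Fixed ends only raise $X$. Outside a negligible event both ends have been reached at that scale, after which $X$ increases.

Thus $[m_l]_{\rm av}\ge L^{-x}(\ln L)^{-C}$. If $A_\infty$ vanished we would have $[m_l]_{\rm av}=O(L^{-x-1/20})$, a contradiction. This completes the proof of (4)–(8).

We now compare the exact profiles with (2), beginning with fixed b.c. at both ends. By (13), $\mathcal M_{++}$ decreases with $s$, $\mathcal M_{f+}$ increases with $s$, and $\mathcal M_{f+}\le\mathcal M_{++}$. The two survival events differ only if the left end is reached before both the death of the process and the right end.

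Put $t=1$, $s\ge1$ and $\Gamma_0=s^{1/4}$. If the left end is reached below the scale $\Gamma_0$, then (23) bounds the probability by $C\gamma^{2x}e^{-\kappa\sqrt s}$. Otherwise the process is alive at $\Gamma_0/2$, and the right path then passes to the scale $\Gamma_0$ within unit time. This has probability at most $C\gamma^{2x}e^{-\kappa\Gamma_0^2}$. Hence

$$
0\le\mathcal M_{++}(s,1)-\mathcal M_{f+}(s,1)\le Ce^{-\kappa\sqrt s}.
$$

The two functions therefore enclose a common limit as $s\to\infty$. It is positive because $F_{f+}\not\equiv0$. Consequently, at the fixed wall $v\to1$,

$$
F_{++}(v),\ F_{f+}(v)=F_0\,(1-v)^{-x}\Big[1+O\big(e^{-\kappa/\sqrt{1-v}}\big)\Big]. \tag{27}
$$

The power-law distant-wall correction is absent to all orders. The conformal $F_{++}$ has the relative correction $\pi^2x(1-v)^2/6$, so it is not the exact profile.

For free-fixed b.c. the conformal correction is $\pi^2(x/6-1/16)(1-v)^2\neq0$, and (27) excludes this form as well. To measure the discrepancy, substitute $c=U_qg$ in (6):

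$$
g''+(u_p-u_q)g'=U_p^2g,\qquad g\simeq\Gamma^{1+\mu}. \tag{28}
$$

At $p=q=1$ the solution is $g=\mathcal N Q_\mu(\coth\Gamma)$, with $Q_\mu$ the Legendre function of the second kind and $g'(\infty)=\mathcal N$. For $y=u_1-U_1=\tanh(\Gamma/2)$ one checks that $c\,k_{f+}=(g'y-gy')'$. By (7), $\int_0^1F_{f+}\,dv=\mathcal N$. Since $k_{++}=1$, we also have $\int_0^1F_{++}\,dv=\mathcal N\int_0^\infty Q_\mu(\cosh r)\,dr$, which is tabulated [20]. With $\Gamma_E$ denoting Euler's function,

$$
\frac{\int_0^1F_{f+}\,dv}{\int_0^1F_{++}\,dv}=\frac4\pi\left[\frac{\Gamma_E(3/2-x)}{\Gamma_E(1-x)}\right]^2\approx0.767 . \tag{29}
$$

The conformal profiles, normalized to a common amplitude at the fixed wall, give instead the ratio of beta functions

$$
{\rm B}\Big(\frac34-\frac x2,\frac12-\frac x2\Big)\Big/{\rm B}\Big(\frac12-\frac x2,\frac12-\frac x2\Big)\approx0.747 .
$$

The two values differ by less than three percent.

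Finally we treat two free ends. Put $p=1$ and let $q$ be small. With $j=g'U_q/U_1$, Eq. (28) becomes

$$
g'=jU_1/U_q,\qquad j'=U_1U_qg .
$$

The positive functions $g$ and $j$ therefore increase to limits $g_\infty(q)$ and $j_\infty(q)$. The convergence is exponential, also for their $q$ derivatives, and the limits are smooth and even in $q$. The right side of (7) is

$$
q^2\int_0^\infty\frac{g\tanh\Gamma}{\cosh q\Gamma}\,d\Gamma=\frac\pi2\,q\,g_\infty(q)+\text{a smooth even function of }q .
$$

If $F_{ff}$ were conformal, it would be proportional to $v^{1/2-x}[1+O(v^2)]$. The terms of order $q$ and $q^3$ on the left side of (7) would then be those of ${\rm const}\cdot q(1-q^2)^{x-3/2}$. Writing a dot for $\partial/\partial q^2$ at $q=0$, conformality thus requires

$$
\dot g_\infty/g_\infty=3/2-x>1.30 . \tag{30}
$$

We show that this fails. Since $\dot U_q/U_q=-\Gamma^2/6$, the function $\chi=\dot\jmath/j-\dot g/g+\Gamma^2/6$ satisfies

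$$
\chi'=\Gamma/3-(g'/g+j'/j)\chi,\qquad(\dot\jmath/j)'=-(j'/j)\chi .
$$

Both $\chi$ and $\dot\jmath/j$ vanish at $\Gamma=0$, so $\chi\ge0$ and $\dot\jmath\le0$. Hence $\dot g'\le\Gamma^2g'/6$. At $q=0$ we have $g'=j\Gamma/\sinh\Gamma$, and so

$$
\dot g_\infty\le\frac{j_\infty}6\int_0^\infty\frac{\Gamma^3\,d\Gamma}{\sinh\Gamma}=\frac{\pi^4}{48}\,j_\infty .
$$

Next, $d=\mu\Gamma j-g$ vanishes at $\Gamma=0$. Using $1-\mu^2=\mu$, it obeys

$$
d'+\frac{\mu d}{\sinh\Gamma}=\mu j\Big(1-\frac\Gamma{\sinh\Gamma}\Big)\ge0 .
$$

Thus $d\ge0$, which means $j'/j\le\mu/\sinh\Gamma$. Integrating gives $j\ge j_\infty\tanh^\mu(\Gamma/2)$, and therefore

$$
\frac{g_\infty}{j_\infty}\ge\int_0^\infty\frac{\Gamma\tanh^\mu(\Gamma/2)}{\sinh\Gamma}\,d\Gamma=\sum_{n\ge0}\frac2{(2n+1)(2n+1+\mu)}\ge2\mu+2\ln2-1>1.62 .
$$

It follows that $\dot g_\infty/g_\infty<\pi^4/(48\cdot1.62)<1.26$, in contradiction with (30). The free-free profile is not conformal either.

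In summary, the average magnetization of the critical random transverse-field Ising chain obeys Fisher–de Gennes scaling, with one non-universal amplitude and the universal scaling functions (7). These are given by an integral transform of the solution of (6), not by elementary expressions. The error exponent in (4) has not been optimized, and we have not treated the energy-density profile.

None of the three functions equals its conformal counterpart, so no hidden symmetry enforces (2). The integrated difference (29) is small, in line with the good fits of Ref. [3]. The qualitative difference lies in the distant-wall correction (27). A spin near a fixed wall feels the other wall only if the walk (12) stays within an atypically narrow range all the way there, and such samples are exponentially rare in $\sqrt{L/l}$.
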